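\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\bK}{\mathbf K}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Integral equivariant K-homology for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the $K$-theory of the reduced $C^*$-algebra of a Coxeter group with the ordinary
$K$-homology of a finite complex, read off from the Coxeter diagram. The identification is integral
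if the diagram has no subdiagram of type $D_9$, and so for all hyperbolic reflection groups of
dimension at most $8$. It holds for every Coxeter group after inverting $2$, and it fails integrally
for the affine group $\widetilde D_9$. We deduce that the $K$-theory is torsion-free for all
hyperbolic reflection groups of dimension at most $4$. We also find torsion for a reflection group of
finite covolume in dimension $14$, and realize every finite abelian group as the torsion subgroup in
the $K$-theory of a Coxeter group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a discrete group satisfying the Baum-Connes Conjecture, and let $X$ be a model for its
classifying space for proper actions $\underline E\Gamma$. The \emph{extended quotient} is the space
\[
Y=\{(x,w)\in X\times\Gamma : wx=x\}/\Gamma=\coprod_{[w]}X^w/C_\Gamma(w),
\]
where $[w]$ runs over the conjugacy classes of elements of finite order. Its homotopy type does not
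depend on the model. By the Chern characters of Baum and Connes~\cite{BC} and L\"uck~\cite{Lu}, the groups
$K_*(C^*_r\Gamma)$ agree rationally with the ordinary $K$-homology $K_*(Y)$. Chern characters say nothing
about torsion, and already for actions of finite groups the analogous integral comparison can fail, see
Park~\cite{Park}.

Among Coxeter groups, integral answers are known for a few families. S\'anchez-Garc\'ia~\cite{SG} treated the even
Coxeter groups and those with at most three generators (see also Degrijse and Leary~\cite{DeL}).
Solleveld~\cite{Sol} treated the extended affine Weyl groups of the classical root data and of $G_2$. For type $E_6$,
Niblo, Plymen and Wright~\cite{NPW} give a computation up to torsion. Lafont, Ortiz, Rahm and
S\'anchez-Garc\'ia~\cite{LORS} proved that if $\Gamma$ is a cocompact reflection group of $\HH^3$, then
\begin{equation}\label{eq:LORS}
K_0(C^*_r\Gamma)\cong\Z^{cf(\Gamma)}\quad\text{and}\quad K_1(C^*_r\Gamma)\cong\Z^{cf(\Gamma)-\chi(\mathcal C)}.
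\end{equation}
In this formula $cf(\Gamma)$ counts the conjugacy classes of elements of finite order, and $\mathcal C$ is the Bredon
chain complex. In all these integral computations the answer is torsion-free.

This paper has two aims. The first is a single integral formula, with no assumption of hyperbolicity or
cocompactness and no bound on the dimension.

\begin{mainthm}
Let $\Gamma$ be a finitely generated Coxeter group, with extended quotient $Y$.
\begin{enumerate}[\upshape(a)]
\item If $\Gamma$ has no special subgroup of type $D_9$, then
\[
K_*(C^*_r\Gamma)\cong K_*(Y)=\bigoplus_{[w]}K_*\big(X^w/C_\Gamma(w)\big).
\]
\item In all cases, $K_*(C^*_r\Gamma)\otimes\Z[\frac12]\cong K_*(Y)\otimes\Z[\frac12]$.
\item If $\Gamma$ is affine of type $\widetilde D_9$, then $K_0(Y)$ is torsion-free, while $K_0(C^*_r\Gamma)$ has an
element of order $2$.
\end{enumerate}
\end{mainthm}

Here $D_9$ is the Weyl group of rank $9$; dihedral groups will be written $I_2(m)$. By (c), one cannot replace $D_9$
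by $D_{10}$ in (a). Let $n(\Gamma)$ be the largest rank of a finite special subgroup. Part (a) applies whenever
$n(\Gamma)\le8$. It therefore covers the reflection group of every finite-sided Coxeter polyhedron in $\HH^d$ with
$d\le 8$ (to our knowledge no compact one is known for $d>8$), and all the exceptional affine Weyl groups. To make the
formula effective, we retract $Y$ onto a finite regular cell complex of dimension at most $n(\Gamma)/2$.

The second aim is to find out how far the absence of torsion in \eqref{eq:LORS} persists.

\begin{thm}\label{thm:torsion}
Let $\Gamma$ denote a finitely generated Coxeter group.
\begin{enumerate}[\upshape(a)]
\item Formula \eqref{eq:LORS} holds whenever $n(\Gamma)\le3$.
\item If $\Gamma$ is a reflection group of $\HH^4$, of any covolume, then $K_*(C^*_r\Gamma)$ is torsion-free.
\item If $n(\Gamma)\le5$, then $K_0(C^*_r\Gamma)$ is torsion-free.
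\item Every finite abelian group is the torsion subgroup of $K_1(C^*_r\Gamma)$ for some $\Gamma$ with $n(\Gamma)=4$.
\item There is a reflection group $\Gamma$ of $\HH^{14}$, of finite covolume, with $2$-torsion in $K_1(C^*_r\Gamma)$.
\end{enumerate}
\end{thm}

The result closest in form to our Main Theorem is \cite[Theorem 3]{Sol}. It compares equivariant $K$-theory with the
cohomology of the extended quotient, for finite groups acting on manifolds with Weyl groups as stabilizers, assuming
that this cohomology is torsion-free. From \cite[\S1.1]{Sol} we borrow the idea of a basis of the representation ring
induced from elliptic representations. We do not use the results of that paper, one of which needs correcting in type
$D_9$ (Remark~\ref{rem:Sol}). Part (c) also answers, for the parameter $q=1$, the question left open there of whether
any root datum gives torsion. Simultaneous changes of basis in representation rings are likewise the main tool of
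\cite{LORS}. Such bases control only the Bredon homology. To reach $K$-theory in the presence of torsion, we realize
the bases by a continuous family of representations over $Y$.

The paper is arranged as follows. Section~\ref{sec:background} fixes notation and lists the results we quote.
In Section~\ref{sec:analysis} we study the local structure of $Y$. The family of representations is built in
Section~\ref{sec:geometric}, and in Section~\ref{sec:algebraic} we show that it can be chosen to induce an isomorphism.
Section~\ref{sec:examples} contains the examples with torsion, and Section~\ref{sec:explicit} the explicit formulas.
The two arguments that use the classification of finite Coxeter groups are deferred to Appendix~\ref{app}.

\section{Background Material}\label{sec:background}

\subsection{Coxeter groups}
Our general reference is \cite{Davis}. Let $(\Gamma,S)$ be a Coxeter system with $S$ finite. Let $\cS$ be the poset of
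subsets $T\subset S$, including $\emptyset$, for which the special subgroup $\Gamma_T=\langle T\rangle$ is finite. Write
$V_T$ for the reflection representation of $\Gamma_T$, and $c(T)$ for its set of conjugacy classes. We call $T$
\emph{irreducible} if its diagram is non-empty and connected.

Conjugates of special subgroups are called \emph{parabolic}. An element $w$ of finite order lies in a smallest parabolic
subgroup $P(w)$, which is finite. If $w\in\Gamma_T$, then $P(w)$ is the pointwise stabilizer of $V_T^w$ in $\Gamma_T$, and
has rank $|T|-\dim V_T^w$. We say that $w$ is \emph{elliptic} in $\Gamma_T$ if $P(w)=\Gamma_T$, that is, if $V_T^w=0$.

Unless stated otherwise, $X$ is the Davis complex. It has one orbit of cells for each $T\in\cS$, represented by the Coxeter
polytope $X_T\subset V_T$, whose stabilizer is $\Gamma_T$. If $J\subset T$ then $X_J$ is a face of $X_T$. If $T$ has
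irreducible components $T_i$, then $X_T=\prod X_{T_i}$, compatibly with faces. Up to equivariant homotopy,
$X=\hocolim_{T\in\cS}\Gamma/\Gamma_T$ and $\partial X_T=\hocolim_{J\subsetneq T}\Gamma_T/\Gamma_J$.

\subsection{$K$-theory and the Baum-Connes Conjecture}
We use the $K$-theory functor $\bK$ from $C^*$-algebras to $KU$-module spectra (see \cite{LN}). It comes with a natural map
from the space of projections in the stabilization of $A$ to $\Omega^\infty\bK(A)$, which sends a projection into the
component given by its class in $K_0(A)$. Put $\bK(T)=\bK(\C\Gamma_T)$. Its homotopy is the representation ring
$R_\C(\Gamma_T)$ in even degrees and zero in odd degrees, and inclusions of subgroups act by induction.

Coxeter groups have the Haagerup property \cite{BJS}, so $K_*(C^*_r\Gamma)\cong K_*^\Gamma(X)$ by \cite{HK}. The description of
equivariant $K$-homology by Davis and L\"uck \cite{DL,Kranz} then gives
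\begin{equation}\label{eq:hocolim}
K_*(C^*_r\Gamma)\cong\pi_*\hocolim_{T\in\cS}\bK(T),\qquad
K_*^{\Gamma_T}(\partial X_T)\cong\pi_*\hocolim_{J\subsetneq T}\bK(J).
\end{equation}
Under the second isomorphism, $\partial X_T\subset X_T$ induces the canonical map to $\pi_*\bK(T)$. We also need the
homological form of an observation of Karoubi~\cite{Kar}.

\begin{prop}\label{prop:thom}
The group $K_0^{\Gamma_T}(X_T,\partial X_T)$ is finitely generated and free.
\end{prop}

\begin{proof}
This group is $KK^{\Gamma_T}(C_0(V_T),\C)$. By Kasparov's equivariant Bott periodicity \cite{Kas}, we may replace
$C_0(V_T)$ by the complex Clifford algebra $\operatorname{Cl}(V_T)$. We obtain the $K$-homology of the finite-dimensional graded
$C^*$-algebra $\operatorname{Cl}(V_T)\rtimes\Gamma_T$. Each graded simple summand is Morita equivalent to $\C$ or to
$\operatorname{Cl}(\R)$, and so contributes $\Z$ or $0$.
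\end{proof}

\subsection{Cell structure of the extended quotient}
Let $Y_T$ be the extended quotient of $X_T$ by $\Gamma_T$. Sorting points by the open cell containing them, we see that the
$Y_T$ are subcomplexes covering $Y$, with $Y_J\cap Y_T=Y_{J\cap T}$. Hence
\begin{equation}\label{eq:Y}
Y\simeq\hocolim_{T\in\cS}Y_T,\qquad \partial Y_T:=\bigcup_{J\subsetneq T}Y_J\simeq\hocolim_{J\subsetneq T}Y_J.
\end{equation}
By a \emph{pair} $(T,w)$ we mean a set $T\in\cS$ with an element $w\in\Gamma_T$, taken up to $\Gamma_T$-conjugacy. Its
\emph{dimension} is $\dim V_T^w$. Let $Q_{T,w}$ be the image of $C_{\Gamma_T}(w)$ in $O(V_T^w)$, so that
$Q_{T,w}\cong P(w)C_{\Gamma_T}(w)/P(w)$. The components of $Y_T$ are the spaces $Y_{T,w}=X_T^w/Q_{T,w}$. Each is the cone on
\[
L_{T,w}=Y_{T,w}\cap\partial Y_T\cong S(V_T^w)/Q_{T,w},
\]
which is empty exactly when $w$ is elliptic. We will use two facts repeatedly.
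\begin{itemize}
\item If $T$ has components $T_i$ and $w=\prod w_i$, then $Y_{T,w}=\prod Y_{T_i,w_i}$ and $Q_{T,w}=\prod Q_{T_i,w_i}$.
\item If $J\subset T$ and $w\in\Gamma_J$, then $V_T^w=V_J^w\oplus V_T^{\Gamma_J}$. So $Q_{J,w}$ is a subgroup of $Q_{T,w}$, and
its reflections remain reflections.
\end{itemize}

\section{Analyzing the extended quotient}\label{sec:analysis}

\subsection{Analysis of the spaces $L_{T,w}$}
Call a pair $(T,w)$ \emph{mirror-free} if $Q_{T,w}$ contains no reflection of $V_T^w$.

\begin{lemma}\label{lem:mirror}
If $(T,w)$ is not mirror-free, then $L_{T,w}$ is contractible.
\end{lemma}

\begin{proof}
The reflections of $Q_{T,w}$ generate a non-trivial normal subgroup. Let $D$ be a closed chamber of this subgroup in
$S(V_T^w)$, and let $Q'$ be the stabilizer of $D$ in $Q_{T,w}$. Then $L_{T,w}\cong D/Q'$. By averaging, $Q'$ fixes an interior
point $x$ of $D$. Since $D$ is convex and $-x\notin D$, geodesics contract $D$ equivariantly to $x$.
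\end{proof}

The remaining pairs are described by the next lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:local}
Let $(T,w)$ be mirror-free of dimension $d$, with $T$ irreducible. Then $2d\le|T|$, and one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $Q_{T,w}$ is trivial;
\item $d=2$ and $Q_{T,w}$ is a group of rotations;
\item $T$ has type $D_n$ with $n\ge9$, and $Q_{T,w}\cong(\Z/2)^{d-1}$ is the group of even sign changes of $\R^d$.
\end{enumerate}
There is one such pair with $d>0$ and $|T|\le4$ for each column of Table~\ref{table}, and there are no others.
\end{lemma}

\begin{table}[ht]
\[
\begin{array}{c|ccccc}
T & I_2(m),\ m\text{ odd} & A_3 & A_4 & A_4 & D_4\\ \hline
P(w) & A_1 & A_2 & A_3 & A_1\times A_2 & A_2\\
d & 1&1&1&1&2
\end{array}
\]
\caption{Irreducible mirror-free pairs of positive dimension, up to rank $4$.}\label{table}
\end{table}

\subsection{The spine}\label{sec:spine}
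The \emph{spine} $\Sigma\subset Y$ is the union of the $Y_{T,w}$ over all mirror-free pairs. Complexes of this kind, with
similar bounds on the dimension, were used by Borcherds \cite{Bor98} and Allcock \cite{All} to study normalizers of
parabolic subgroups.

\begin{prop}\label{prop:spine}
The spine is a regular cell complex, with one $d$-cell $Y_{T,w}$ for each mirror-free pair of dimension $d$. Every such pair
has $2d\le|T|$, so $\dim\Sigma\le n(\Gamma)/2$. The inclusion $\Sigma\subset Y$ is a homotopy equivalence.
\end{prop}

\begin{proof}
In each case of Lemma~\ref{lem:local} the space $L_{T,w}$ is a sphere; in case (iii) it is the double of a spherical simplex.
A pair is mirror-free if and only if its irreducible factors are. Taking products, $Y_{T,w}$ is a $d$-ball with boundary
$L_{T,w}$, and $2d\le|T|$, for every mirror-free pair. The boundary is the union of the $Y_{J,v}$ with $J\subsetneq T$ and
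$v$ conjugate to $w$ in $\Gamma_T$, and these pairs are again mirror-free. Finally, $Y$ is obtained from $\Sigma$ by
attaching the other cones in order of increasing $|T|$. By Lemma~\ref{lem:mirror}, each is attached along a contractible
subcomplex.
\end{proof}

One part of the spine will supply several examples. Let $G_1$ be the graph with vertex set $S$ and an edge $st$ whenever
$m_{st}\ge3$ is odd. Let $\Sigma_\square$ be the union of the components of $\Sigma$ for which $P(w)$ has type
$A_1\times A_1$. Its cells satisfy $2d\le|T|=d+2$, so $|T|\le 4$. By Table~\ref{table}, \emph{$\Sigma_\square$ is the square
complex with one cell $\alpha\times\beta$ for each unordered pair of disjoint cells $\alpha,\beta$ of $G_1$ such that the
vertices of $\alpha$ commute with those of $\beta$}. This is a variant of Abrams' discretized configuration space of two
points on a graph \cite{Abr}.

\section{A family of representations -- the geometric step}\label{sec:geometric}

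In this section and the next, $\Lambda=\Z$ if $\Gamma$ has no special subgroup of type $D_9$, and $\Lambda=\Z[\frac12]$
otherwise. A subscript $\Lambda$ denotes the corresponding localization of an abelian group or a spectrum.

\subsection{Markings}
For $w$ of finite order, let $e(w)$ be its conjugacy class in $P(w)$. Let $\mathcal E$ be the set of all these classes, with
$\Gamma$ acting by conjugation, and write $P_e=P(w)$ for $e=e(w)$. Call $e$ irreducible if $P_e$ is. The irreducible factors
of $P_e$ decompose any $e$ as a product $e_1\cdots e_k$ of irreducible classes. The $\Gamma_T$-orbits in
$\mathcal E_T=\{e:P_e\subset\Gamma_T\}$ correspond to $c(T)$, and the stabilizer of $e(w)$ in $\Gamma_T$ is
$P(w)C_{\Gamma_T}(w)$.

\begin{definition}\label{def:marking}
A \emph{marking} consists of a non-zero finite-dimensional complex vector space $\pi_e$ for each irreducible $e$, with
isomorphisms $g\colon\pi_e\to\pi_{geg^{-1}}$ defining an action of $\Gamma$. We require that a reflection which centralizes
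$P_e$ and is not in $P_e$ acts trivially on $\pi_e$.
\end{definition}

We extend a marking to all of $\mathcal E$ by the unordered tensor product $\pi_e=\bigotimes\pi_{e_i}$. Then $\pi_e$ is a
representation of $P_e$, and we obtain homomorphisms
\[
\theta_T\colon\Lambda[c(T)]\longrightarrow R_\C(\Gamma_T)_\Lambda,\qquad
[w]\longmapsto\Ind_{P(w)}^{\Gamma_T}\pi_{e(w)}.
\]
They commute with inclusions $J\subset T$ and with conjugation in $\Gamma$. By the condition on reflections,
$\theta_T=\bigotimes\theta_{T_i}$ when $T$ has components $T_i$. Note that $\Lambda[c(T)]=K_0(Y_T)_\Lambda$. We will show:

\begin{thm}\label{thm:family}
For every marking there is a morphism
\[
\Theta_T\colon KU_\Lambda\wedge(Y_T)_+\longrightarrow\bK(T)_\Lambda\qquad(T\in\cS)
\]
in the homotopy category of $\cS$-diagrams of $KU$-modules, such that $\pi_0\Theta_T=\theta_T$.
\end{thm}

The strategy is to map the $Y_T$ compatibly to Grassmannians of representations, one cone at a time. If $L_{T,w}$ is
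contractible or a circle, any map on it extends over the cone. On the other cones we will force the extension to exist, by
making the map factor through a contractible space.

\subsection{Two diagrams of spaces}
We work with compactly generated spaces. A \emph{multiplicative diagram} is a functor $F$ from $\cS$ to spaces, with natural
products $F(J)\times F(J')\to F(J\cup J')$ for disjoint $J,J'$ that commute elementwise. The products must be associative and
commutative, with a unit in $F(\emptyset)$. The $Y_T$ form such a diagram, and their products are homeomorphisms.

Let $U_T=\C\Gamma_T\otimes\C[x_s:s\in T]$, with $\Gamma_T$ acting on the first factor. Then $U_J\subset U_T$ for $J\subset T$, and
$U_J\otimes U_{J'}=U_{J\cup J'}$ for $J,J'$ as above. Let $Z(T)$ be the space of finite-dimensional subrepresentations of
$U_T$, with the direct limit topology. The maps $M\mapsto\C\Gamma_T\cdot M\cong\Ind_{\Gamma_J}^{\Gamma_T}M$ and the tensor product
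make $Z$ a multiplicative diagram. Each component of $Z(T)$ is a product of complex Grassmannians, so it is simply connected.

Declare the products of group elements and monomials to be orthonormal. The orthogonal projection onto $M\in Z(T)$ then lies in
the stabilization of $\C\Gamma_T$, acting by the right regular representation. Under this identification $Z(J)\to Z(T)$ is
induced by $\C\Gamma_J\subset\C\Gamma_T$. We get a morphism of diagrams of $KU$-modules
\begin{equation}\label{eq:ZK}
KU\wedge Z(T)_+\longrightarrow\bK(T),
\end{equation}
which sends the class of a point $M$ to $[M]\in R_\C(\Gamma_T)$.

Next consider all $(e,\iota)$, where $e\in\mathcal E_T$ and $\iota\colon\pi_e\to U_T$ is a $P_e$-equivariant linear map whose
extension $\Ind_{P_e}^{\Gamma_T}\pi_e\to U_T$ is injective. Let $E(T)$ be the quotient of this space by the action
$g(e,\iota)=(geg^{-1},g\iota g^{-1})$ of $\Gamma_T$. The inclusions $U_J\subset U_T$ and the rule
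$(e,\iota)(e',\iota')=(ee',\iota\otimes\iota')$ make $E$ a multiplicative diagram. The product is well defined on orbits because
$\Gamma_J$ acts trivially on $\pi_{e'}$ for $e'\in\mathcal E_{J'}$, and vice versa. There is a map of multiplicative diagrams
\[
q\colon E\to Z,\qquad q(e,\iota)=\C\Gamma_T\cdot\iota(\pi_e).
\]
Let $E(T,w)\subset E(T)$ be the part where $e$ is in the orbit of $e(w)$. It is mapped by $q$ to representations of class
$\theta_T[w]$.

\begin{lemma}\label{lem:BQ}
If $T\ne\emptyset$, then $E(T,w)$ is a classifying space for the finite group $Q_{T,w}$.
\end{lemma}

\begin{proof}
Fix $e=e(w)$. Every irreducible representation occurs infinitely often in $U_T$. So the space of admissible $\iota$ is a product
of Stiefel manifolds of frames in $\C^\infty$, and is contractible. The space $E(T,w)$ is its quotient by
$P_eC_{\Gamma_T}(w)$. The subgroup $P_e$ acts trivially. An element $g\notin P_e$ has no fixed point, since injectivity gives
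$g\iota(\pi_e)\cap\iota(\pi_e)=0$. Thus $Q_{T,w}$ acts freely.
\end{proof}

\subsection{Inverting $2$}
If $\Lambda=\Z$, let $\ell$ be the identity functor on spaces. If $\Lambda=\Z[\frac12]$, let $\ell$ be the Bousfield-Kan functor
$\Lambda_\infty$, applied to (the singular complex of) each path component. It has the following properties
\cite[I.5.5, I.7.2, V.3]{BK}.
\begin{itemize}
\item There are natural maps $\ell F\times\ell F'\to\ell(F\times F')$ which are associative, commutative and unital. So $\ell$
preserves multiplicative diagrams.
\item If $F$ has the $\Lambda$-homology of a point, then $\ell F$ is weakly contractible.
\item If $F$ is simply connected, so is $\ell F$, and the natural map $F\to\ell F$ is an isomorphism on $\Lambda$-homology.
\end{itemize}
Call $(T,w)$ \emph{rigid} if $|Q_{T,w}|$ is invertible in $\Lambda$. If $(T,w)$ is rigid and $T\neq\emptyset$, then $\ell E(T,w)$ is
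weakly contractible by Lemma~\ref{lem:BQ}. Let $Y_T^0$ be the union of the rigid components of $Y_T$. We have
$Y_J\cap Y_T^0\subset Y_J^0$ for $J\subset T$, and $Y_T^0=\prod Y_{T_i}^0$ over the components of $T$.

\subsection{Extending over the cones}

\begin{prop}\label{prop:extend}
There are maps $f_T\colon Y_T\to\ell Z(T)$ and $h_T\colon Y_T^0\to\ell E(T)$, for $T\in\cS$, such that:
\begin{enumerate}[\upshape(1)]
\item $f_T$ sends $Y_{T,w}$ into the component of class $\theta_T[w]$;
\item $h_T$ sends each rigid $Y_{T,w}$ into $\ell E(T,w)$, and $f_T=\ell q\circ h_T$ there;
\item for $J\subset T$, we have $f_T=f_J$ on $Y_J$ and $h_T=h_J$ on $Y_J\cap Y_T^0$, after composing with the maps of the diagrams;
\item $f_T$ and $h_T$ are the products of the $f_{T_i}$ and of the $h_{T_i}$, over the components $T_i$ of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|T|$.

\smallskip\noindent\underline{Base Case.} The space $Y_\emptyset$ is a point, which we send to the units.

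\smallskip\noindent\underline{Inductive Step.}
If $T$ is reducible, define $f_T$ and $h_T$ by (4). Properties (1) and (2) are inherited from the factors. For $J\subset T$,
property (4) for smaller sets shows that $f_J$ is the product of the $f_{J\cap T_i}$, and similarly for $h_J$. So (3) follows from
(3) for the $T_i$ and naturality of the products.

Now let $T$ be irreducible, so that (4) is vacuous. Property (3) prescribes $f_T$ on $\partial Y_T$ and $h_T$ on
$\partial Y_T\cap Y_T^0$. The prescriptions are consistent because $Y_J\cap Y_{J'}=Y_{J\cap J'}$, and they satisfy (1) and (2). It
remains to extend from $L_{T,w}$ to $Y_{T,w}$, for each $w$ separately.

If $(T,w)$ is rigid, then $h_T$ extends because $\ell E(T,w)$ is weakly contractible, and we put $f_T=\ell q\circ h_T$. This
includes the case of elliptic $w$. If $(T,w)$ is not rigid, only $f_T$ has to be extended. Cases (i) and (iii) of
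Lemma~\ref{lem:local} are rigid, since (iii) forces $\Lambda=\Z[\frac12]$. By Lemmas~\ref{lem:mirror} and~\ref{lem:local},
$L_{T,w}$ is therefore contractible or a circle. The components of $\ell Z(T)$ are simply connected, so $f_T$ extends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Using Proposition~\ref{prop:extend} and \eqref{eq:ZK}, let $\Theta$ be the composite
\[
KU_\Lambda\wedge(Y_T)_+\xrightarrow{\ f_T\ }KU_\Lambda\wedge\ell Z(T)_+\xleftarrow{\ \simeq\ }KU_\Lambda\wedge Z(T)_+
\longrightarrow\bK(T)_\Lambda .
\]
All three arrows are natural in $T$, and $\pi_0\Theta_T=\theta_T$ by property (1).
\end{proof}

\section{Choosing the marking -- the algebraic step}\label{sec:algebraic}

\begin{thm}\label{thm:basis}
There is a marking for which $\theta_T$ is bijective for all $T\in\cS$.
\end{thm}

Before proving this, we record its consequence, which contains parts (a) and (b) of the Main Theorem.

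\begin{cor}\label{cor:main}
We have $K_*(C^*_r\Gamma)_\Lambda\cong K_*(Y)_\Lambda$. Similarly, the Bredon homology satisfies
$\operatorname{H}_*^{\mathfrak{Fin}}(\Gamma;R_\C)_\Lambda\cong H_*(Y;\Lambda)$.
\end{cor}

\begin{proof}
The source and target of $\Theta_T$ are $KU$-modules with no homotopy in odd degrees. So $\Theta_T$ is an equivalence whenever
$\theta_T$ is bijective. Now take homotopy colimits and use \eqref{eq:hocolim} and \eqref{eq:Y}. The two sides of the second
isomorphism are the derived colimits over $\cS$ of $R_\C(\Gamma_T)_\Lambda$ and $\Lambda[c(T)]$, and $\theta$ identifies these
diagrams.
\end{proof}

Let $T\in\cS$ be irreducible. By Howlett's lemma \cite{How}, $N_\Gamma(\Gamma_T)=\Gamma_T\rtimes N_T$, where $N_T$ is the
stabilizer of the set of simple roots of $T$. Let $A_T$ be the image of $N_T$ in the automorphism group of the diagram of $T$. It
is isomorphic to a subgroup of the symmetric group $S_3$. The following is proved in Appendix~\ref{app}.

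\begin{lemma}\label{lem:elliptic}
The group $A_T$ fixes each elliptic conjugacy class of $\Gamma_T$.
\end{lemma}

So an elliptic class $e$ of $\Gamma_T$ has stabilizer $N_\Gamma(\Gamma_T)$ in $\Gamma$. Pick one irreducible $\Gamma_T$ in each
conjugacy class of such subgroups, and a non-zero representation $\pi_e$ of $\Gamma_T\rtimes A_T$ for each elliptic class $e$ of
$\Gamma_T$. Pulling back to $N_\Gamma(\Gamma_T)$ and transporting along the orbit of $e$, we obtain a marking. Indeed, a reflection
outside $\Gamma_T$ that centralizes $\Gamma_T$ fixes its roots, so it lies in the kernel of $N_T\to A_T$.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Start with every $\pi_e$ trivial of dimension one. At stage $k$ we change the $\pi_e$ of rank $k$ so that $\theta_T$ becomes
bijective for $|T|=k$. This does not affect $\theta_J$ for $|J|<k$, nor the values of $\theta_T$ on non-elliptic classes.

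\smallskip\noindent\underline{Base Case.} The map $\theta_\emptyset$ is the identity of $\Lambda$.

\smallskip\noindent\underline{Inductive Step.}
Let $|T|=k$. Since $\theta$ is compatible with products and conjugation, we may assume $T$ is one of the chosen irreducible sets.
Put $R=R_\C(\Gamma_T)_\Lambda$, and let $I\subset R$ be spanned by the representations induced from proper special subgroups. Let
$c'\subset c(T)$ be the set of non-elliptic classes. By the inductive hypothesis, $I=\theta_T(\Lambda[c'])$.

By Frobenius reciprocity, the class functions orthogonal to $I$ are those supported on elliptic elements. So $I\otimes\C$ is the
space of class functions vanishing on elliptic elements, which has dimension $|c'|$. Hence $\theta_T\colon\Lambda[c']\to I$ is an
isomorphism of $A_T$-modules.

We claim that $R/I$ is free. Theorem~\ref{thm:family}, applied to the current marking, gives a commutative square
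\[
\xymatrix{K_0(\partial Y_T)_\Lambda\ar[r]\ar[d]&\Lambda[c(T)]\ar[d]^{\theta_T}\\
K_0^{\Gamma_T}(\partial X_T)_\Lambda\ar[r]&R .}
\]
The left arrow is bijective, because $\Theta_J$ is an equivalence for all $J\subsetneq T$. The top arrow has image $\Lambda[c']$,
so the bottom arrow has image $I$. Thus $R/I$ embeds in $K_0^{\Gamma_T}(X_T,\partial X_T)_\Lambda$, and the claim follows from
Proposition~\ref{prop:thom}.

Consequently $R/I$ embeds in the space of functions on elliptic classes, and its rank is the number of these classes. By
Lemma~\ref{lem:elliptic}, $A_T$ acts trivially on $R/I$. Since $I$ is a permutation module, $H^1(A_T;I)=0$ by Shapiro's lemma.
So a basis of $R/I$ lifts to $A_T$-invariant elements of $R$, which we index arbitrarily by the elliptic classes $e$. After
multiplying by units of $\Lambda$ and adding copies of the regular representation, which lies in $I$, these lifts are the classes
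of non-zero representations $\pi_e$.

Finally, each $\pi_e$ extends to $\Gamma_T\rtimes A_T$. It suffices to see this for the sum over the $A_T$-orbit of an irreducible
representation $\rho$, with stabilizer $B$. Every subgroup $B$ of $S_3$ has $H^2(B;\C^*)=0$, so $\rho$ extends to
$\Gamma_T\rtimes B$. Inducing to $\Gamma_T\rtimes A_T$ extends the orbit sum. With these new $\pi_e$, the map $\theta_T$ sends $c'$
to a basis of $I$ and the elliptic classes to a basis of $R/I$. It is therefore bijective.
\end{proof}

\section{Examples with torsion}\label{sec:examples}

\subsection{The affine group $\widetilde D_9$}
We prove part (c) of the Main Theorem. Let $W$ be the group of signed permutations of $\R^9$ with an even number of sign changes.
Then $\Gamma=\{x\in\Z^9:\sum x_i\text{ even}\}\rtimes W$. Hence $K_0(C^*_r\Gamma)=K_W^0(\mathbb T)$, where
$\mathbb T=(S^1)^9/(z\sim-z)$. Let $\xi$ be the $W$-equivariant line bundle on $\mathbb T$ whose sections are the odd functions on
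$(S^1)^9$.

Split the coordinates into blocks of sizes $5,3,1$, with indicator vectors $u_1,u_2,u_3$. Let $P=S_5\times S_3$. Let
$A\cong(\Z/2)^2$ be the group which changes the signs of an even number of blocks, and let $a_i\in A$ be the involution fixing
$u_i$. The normalizer of $P$ in $W$ is $N=P\times A$.

\begin{prop}\label{prop:D9}
The class $x=\C[W/N]\cdot(1-\xi)\in K_W^0(\mathbb T)$ has order $2$.
\end{prop}

The last paragraph of the proof is a form of the $\Z/2$-invariant of the space group $F222$, which is known in band theory
\cite{SSG}.

\begin{proof}
In $R_\C(A)$ we have $2=\sum_i\C[A/\langle a_i\rangle]-\C[A]$. Inflating to $N$ and inducing to $W$ gives
\begin{equation}\label{eq:klein}
2\,\C[W/N]=\sum_{i=1}^3\C[W/(P\times\langle a_i\rangle)]-\C[W/P].
\end{equation}
The monomial $z^{u_i}$ is odd, and it trivializes $\xi$ equivariantly for $P\times\langle a_i\rangle$. By the projection formula,
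each term on the right of \eqref{eq:klein} annihilates $1-\xi$. So $2x=0$.

Let $w\in P$ have cycle type $(5,3,1)$, so that $P(w)=P$. If $g^{-1}wg\in N$, then $g^{-1}wg\in P$ because its order is odd. This
forces $g^{-1}Pg=P$. So $w$ fixes exactly one point of $W/N$. Let $\mathbb T'=(S^1)^3/(z\sim-z)\subset\mathbb T$ be the subtorus of
points that are constant on blocks. The element $w$ acts trivially on $\mathbb T'$ and on $\xi'=\xi|_{\mathbb T'}$. Restrict, and then
evaluate characters at $w$:
\[
K_W^0(\mathbb T)\to K^0_{\langle w\rangle\times A}(\mathbb T')=R_\C(\langle w\rangle)\otimes K_A^0(\mathbb T')
\to\Z[e^{2\pi i/15}]\otimes K_A^0(\mathbb T').
\]
Every subgroup of $\langle w\rangle\times A$ is a product of subgroups of the factors. So orbits in $W/N$ not fixed by $w$
contribute zero, and $x$ maps to $1\otimes(1-\xi')$.

Suppose $x=0$. Then $[\xi']=1$ in $K_A^0(\mathbb T')$, and taking determinants shows that $\xi'$ is equivariantly trivial. So there
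is an odd $A$-invariant map $\phi\colon(S^1)^3\to\C^*$. Its class in $H^1((S^1)^3;\Z)=\Z^3$ is $A$-invariant, hence zero. But an odd
map has odd degree on the diagonal circle, a contradiction.
\end{proof}

\begin{prop}
For $\Gamma$ of type $\widetilde D_9$, the groups $H_*(Y)$, and hence $K_*(Y)$, are torsion-free.
\end{prop}

\begin{proof}
We take $X=\R^9$. Let $G$ be generated by the reflections $a,b$ of $\R$ in $0$ and $\frac12$. Then $\Gamma$ is the kernel of the map
$\kappa\colon G\wr S_9\to G^{\rm ab}=(\Z/2)^2$ that adds up the nine coordinates. Let $w\in\Gamma$ have finite order. The product of
the coordinates of $w$ along each of its cycles is trivial, or conjugate to $a$ or $b$. Let $m_i$ be the number of $i$-cycles with
trivial product. Then $X^w=\prod\R^{m_i}$, and the centralizer of $w$ in $G\wr S_9$ acts on $X^w$ through the reflection group
$H=\prod G\wr S_{m_i}$. A chamber $\Delta$ of $H$ is a product of simplices.

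Let $F$ be the kernel of this action. Then $\kappa(F)$ is generated by those of $a,b$ that occur as cycle products, and the
remaining letters form a basis of $G^{\rm ab}/\kappa(F)$. The group $C_\Gamma(w)$ acts on $X^w$ through the kernel of the induced map
$\bar\kappa\colon H\to G^{\rm ab}/\kappa(F)$. On the Coxeter generators of $G\wr S_{m_i}$ this map takes the values $ia$, $ib$ and
$0$, each of which is zero or a basis element. So $X^w/C_\Gamma(w)$ is Davis' basic construction for the Coxeter group
$\operatorname{im}\bar\kappa$ on $\Delta$, with mirrors that are unions of facets. By \cite[Theorem 8.1.2]{Davis}, its homology is a
direct sum of groups $H_*(\Delta,\Delta')$, where each $\Delta'$ is a union of mirrors. Such a pair is a product of pairs consisting
of a simplex and a union of its facets. Each factor has total homology $0$ or $\Z$, so $H_*(Y)$ is free by the K\"unneth formula.
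The Atiyah-Hirzebruch spectral sequence then collapses, and $K_*(Y)$ is free as well.
\end{proof}

\begin{remark}\label{rem:Sol}
For $D_9$, the integral quotient $R/I$ of Section~\ref{sec:algebraic} has torsion. By \eqref{eq:klein} we have $2\,\C[W/N]\in I$, since
$P\times\langle a_i\rangle$ fixes $u_i$. The character of $\C[W/N]$ equals $1$ at $g=wa_1$. But every character induced from the
stabilizer of a vector $v\ne0$ is even at $g$. Indeed, its value is a sum of integers indexed by the points of $Wv$ on the fixed
line $\R u_1$ of $g$, and $a_2$ commutes with $g$ and negates this line. So $\C[W/N]\notin I$. This is an exception to
\cite[Theorem 1.2]{Sol}, which asserts that $R/I$ is torsion-free for all Weyl groups; the proof there treats type $D$ by analogy
with type $B$.
\end{remark}

\subsection{Prescribed torsion}
We prove Theorem~\ref{thm:torsion}(d). Given a finite abelian group $B$, choose a finite connected $2$-dimensional simplicial complex
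$M$ with $H_1(M)=B$. Let $S$ consist of the vertices $x$ of $M$, the triangles $\tau$ of $M$, and two more elements $u,v$. Put
\[
m_{xy}=3\ \text{ for edges $xy$ of $M$},\qquad m_{\tau u}=m_{\tau v}=3,\qquad m_{xu}=m_{xv}=2,\qquad m_{x\tau}=2\ \text{ for }x\in\tau,
\]
and let all other labels be $\infty$. Every finite special subgroup is a product of at most two factors of type $A_1$ or $A_2$, and
$n(\Gamma)=4$. So $\dim\Sigma=2$ and $K_1(C^*_r\Gamma)\cong H_1(\Sigma)$. By Table~\ref{table}, all $2$-cells lie in $\Sigma_\square$.
By Section~\ref{sec:spine}, $\Sigma_\square$ consists of two copies $M^{(1)}\times u$ and $M^{(1)}\times v$ of the $1$-skeleton of
$M$, joined by a cylinder on $\partial\tau$ for each $\tau$. By the Mayer-Vietoris sequence, $H_1(\Sigma_\square)$ is the direct sum of a
free group and
\[
\big(H_1(M^{(1)})\oplus H_1(M^{(1)})\big)\big/\big\langle(\partial\tau,-\partial\tau)\big\rangle\cong H_1(M^{(1)})\oplus H_1(M).
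\]
Its torsion subgroup is $B$.

\subsection{A hyperbolic reflection group of finite covolume}
We prove Theorem~\ref{thm:torsion}(e). We start from Borcherds' Coxeter polyhedron $\mathcal B\subset\HH^{21}$ of finite volume,
associated with the lattice $\mathbb L=II_{1,1}\oplus D_{20}$. We use the following description, from \cite[\S8, Example 5]{Bor87} and
\cite[\S3]{DK}. There are $42$ facets with normal vectors of norm $2$ in $\mathbb L$. These span $\mathbb L$, and their Coxeter diagram
is the incidence graph of the projective plane over $\mathbb F_4$, with all edges labelled $3$. The other $168$ facets have normal vectors
of norm $1$ in $\mathbb L^*$. Every automorphism of the incidence graph is a symmetry of $\mathcal B$. From the discriminant form of
$D_{20}$, two vectors of norm $1$ have integral product if and only if they are congruent modulo $\mathbb L$.

Let $\sigma$ be the symmetry given by the Frobenius map of $\mathbb F_4$. As a representation of the collineation group,
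$\mathbb L\otimes\R$ is the permutation representation on the $21$ points plus a trivial line. Since $\sigma$ has $14$ orbits of points,
its fixed set is a copy of $\HH^{14}$. This meets the interior of $\mathcal B$. The polyhedron $\mathcal P=\mathcal B\cap\HH^{14}$ has
finite volume, being, like $\mathcal B$, the convex hull of finitely many ordinary and ideal points.

Let $W$ be the reflection group of $\mathcal B$, and let $\Gamma=W^\sigma$. Then $\Gamma$ is a Coxeter group whose generators are the
longest elements $w_O$, for those $\sigma$-orbits $O$ of normal vectors for which $W_O$ is finite \cite[Appendix]{Lus}. On $\HH^{14}$,
the element $w_O$ is the reflection in the sum of the vectors of $O$. Each point of $\HH^{21}$ is uniquely $gy$ with $y\in\mathcal B$ and
$g\in W$ of minimal length, and if the point is fixed by $\sigma$ then so are $g$ and $y$. Hence $\Gamma$ is the reflection group of
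$\mathcal P$.

The generators are of three kinds: $O$ is one vector of norm $2$, or two vectors of norm $2$, or consists of vectors of norm $1$.
Generators of different kinds are not conjugate, since their parabolic closures $W_O$ in $W$ are not. So they are never joined by an odd
label.

\begin{lemma}
The group $\Gamma$ has no special subgroup of type $D_9$.
\end{lemma}

\begin{proof}
Such a subgroup would have all its generators of one kind, and it would contain one of type $A_2\times D_6$.

The first kind form the incidence graph of the Fano plane. The vertices not equal or adjacent to an end of a given edge span an
$8$-cycle, which contains no $D_6$.

The second kind form a bipartite graph on $7$ pairs of points and $7$ pairs of lines. It is $4$-regular, since a non-rational point lies
on four non-rational lines, no two of them conjugate. So an edge commutes with just three vertices on each side. But the two sides of
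$D_6$ have $4$ and $2$ vertices.

For the third kind, suppose $w_{O_1}$ commutes with $w_{O_2}$ and $w_{O_3}$, and that these two are joined by the label $3$. Distinct
normal vectors have non-positive products, so $O_1$ is orthogonal to $O_2\cup O_3$. Thus all vectors of $O_2\cup O_3$ are congruent modulo
$\mathbb L$. But $W_{O_2\cup O_3}$ is finite and $O_2$ is not orthogonal to $O_3$, so two of these vectors have a product strictly between
$-1$ and $0$. This is a contradiction.
\end{proof}

So $K_1(C^*_r\Gamma)\cong K_1(\Sigma)$. The generators of the first kind give a union $\Sigma'$ of components of $\Sigma_\square$, and
$H_1(\Sigma')=K_1(\Sigma')$ is a summand of $K_1(\Sigma)$. Because of the $8$-cycles, each edge of $\Sigma'$ lies in exactly two squares.
Hence $H_2(\Sigma';\Z/2)\ne0$.

Orient each edge of the incidence graph from its point to its line. A square $\alpha\times\beta$, with an ordering of its two factors,
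corresponds to an ordered basis $(a,b,c)$ of $\mathbb F_2^3$, where $\alpha$ and $\beta$ are the flags $a\in\langle a,b\rangle$ and
$c\in\langle b,c\rangle$. The four adjacent squares are obtained by applying the elementary matrices $x_{12},x_{21},x_{23},x_{32}$. The
coefficient of $\alpha\times\beta$ in an integral $2$-cycle changes sign under each of these moves. The relation
$x_{12}=[[x_{12},x_{23}],x_{32}]$ has odd length, so all coefficients vanish, and $H_2(\Sigma';\Z)=0$. By the universal coefficient
theorem, $H_1(\Sigma')$ has $2$-torsion.

\section{$K$-theory from the Coxeter diagram}\label{sec:explicit}

We finish by proving parts (a)--(c) of Theorem~\ref{thm:torsion}, in explicit form. Each $X^w$ is contractible, so $\Sigma$ has
$cf(\Gamma)$ components. By Corollary~\ref{cor:main} and Proposition~\ref{prop:spine},
\[
\chi(\mathcal C)=\chi(\Sigma)=\sum_{(T,w)\text{ mirror-free}}(-1)^{\dim V_T^w}.
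\]

\subsection{Rank at most three}
If $n(\Gamma)\le3$, then $\Sigma$ is a graph. By Table~\ref{table}, it consists of isolated vertices and a graph
$G=G_1\sqcup G_2\sqcup G_3$, where:
\begin{itemize}
\item $G_1$ is the graph of odd labels, as in Section~\ref{sec:spine};
\item $G_2$ has a vertex for each subdiagram $A_1\times A_1$, and an edge for each subdiagram $A_1\times I_2(m)$ with $m$ odd;
\item $G_3$ has a vertex for each subdiagram $A_2$, and an edge for each subdiagram $A_3$.
\end{itemize}
Incidence is given by inclusion. The number of vertices of $\Sigma$ is $\sum_{T\in\cS}\epsilon(T)$, where $\epsilon(T)$ counts elliptic
classes. It equals $1$ for $\emptyset$, $A_1$ and $A_3$, it equals $\lfloor m/2\rfloor$ for $I_2(m)$ and $A_1\times I_2(m)$, and it equals
$3$ for $B_3$ and $4$ for $H_3$. Therefore
\[
cf(\Gamma)=\sum_{T\in\cS}\epsilon(T)-|G^{(0)}|+|\pi_0G|,\qquad cf(\Gamma)-\chi(\mathcal C)=\operatorname{rank}H_1(G).
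\]
Note that reflections contribute $|\pi_0G_1|$ classes. If there are odd labels, this is smaller than the number of facets, which is the
count used in Section 7 of the arXiv version of \cite{LORS}.

\subsection{Reflection groups of $\HH^4$}

\begin{prop}\label{prop:H4}
If $\Gamma$ is the reflection group of a finite-sided Coxeter polyhedron $\mathcal P\subset\HH^4$, then $H_*(\Sigma)$ is torsion-free.
\end{prop}

\begin{proof}
We have $n(\Gamma)\le4$, so $\dim\Sigma\le2$. Consider a component of $\Sigma$ that has a $2$-cell, indexed by $[w]$. By Table~\ref{table},
$P(w)$ has type $A_1\times A_1$ or $A_2$, so $w$ fixes a plane in $\HH^4$. As $\HH^4$ is a model for $\underline E\Gamma$, the component is
homotopy equivalent to the surface $F=(\HH^4)^w/C_\Gamma(w)$. Its homology is free unless $F$ is closed and non-orientable.

Suppose $F$ is closed. Then no element of $C_\Gamma(w)$ acts on the plane as a reflection. Consider the map
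$F\to\HH^4/\Gamma=\mathcal P$. Its fibre over a point with stabilizer $\Gamma_T$ consists of the pairs $(T,v)$ with $v$ conjugate to $w$ in
$\Gamma$. The tangent space at that point is the sum of $V_T$ and a trivial representation, so all these pairs are mirror-free. By
Table~\ref{table}, for a given $T$ there is at most one mirror-free pair with $P(v)$ of type $A_1\times A_1$, and at most one with $P(v)$ of
type $A_2$. So $F$ embeds in $\partial\mathcal P$. In the Klein model, $\partial\mathcal P$ lies in the boundary of a convex body in $\R^4$.
Thus $F$ embeds in $S^3$, and is orientable.
\end{proof}

For a complex of dimension at most $3$, the only possible Atiyah-Hirzebruch differential lands in $H_0$. Since $H_0$ splits off and $H_3$ is
free, we have $K_0\cong H_0\oplus H_2$ and $K_1\cong H_1\oplus H_3$. Combining this with Corollary~\ref{cor:main} and
Propositions~\ref{prop:spine} and~\ref{prop:H4}, we obtain the following statement, which completes the proof of
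Theorem~\ref{thm:torsion}.

\begin{mainthm}[\bf explicit]
Let $\Gamma$ be a finitely generated Coxeter group with no special subgroup of type $D_9$, and let $\Sigma$ be its spine. Then
$K_*(C^*_r\Gamma)\cong K_*(\Sigma)$. If $n(\Gamma)\le7$, this reads
\[
K_0(C^*_r\Gamma)\cong\Z^{cf(\Gamma)}\oplus H_2(\Sigma),\qquad K_1(C^*_r\Gamma)\cong H_1(\Sigma)\oplus H_3(\Sigma).
\]
If $n(\Gamma)\le5$, then $H_3(\Sigma)=0$ and $H_2(\Sigma)$ is free, say of rank $b$. If $n(\Gamma)\le3$, in which case $b=0$, or if
$\Gamma$ is a reflection group of $\HH^4$, then
\[
K_0(C^*_r\Gamma)\cong\Z^{cf(\Gamma)+b}\quad\text{and}\quad K_1(C^*_r\Gamma)\cong\Z^{cf(\Gamma)+b-\chi(\mathcal C)}.
\]
\end{mainthm}

\begin{thebibliography}{99}

\bibitem{Abr} A. Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem{All} D. Allcock, \emph{Normalizers of parabolic subgroups of Coxeter groups}, arXiv:1105.0253.

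\bibitem{BC} P. Baum and A. Connes, \emph{Chern character for discrete groups}, in: A f\^ete of topology, Academic Press, 1988.

\bibitem{Bor87} R. Borcherds, \emph{Automorphism groups of Lorentzian lattices}, J. Algebra 111 (1987).

\bibitem{Bor98} R. Borcherds, \emph{Coxeter groups, Lorentzian lattices, and K3 surfaces}, Int. Math. Res. Not. (1998), 1011--1031.

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BJS} M. Bo\.zejko, T. Januszkiewicz and R. Spatzier, \emph{Infinite Coxeter groups do not have Kazhdan's property}, J. Operator Theory 19 (1988).

\bibitem{DL} J. Davis and W. L\"uck, \emph{Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory 15 (1998).

\bibitem{Davis} M. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

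\bibitem{DeL} D. Degrijse and I. Leary, \emph{Equivariant vector bundles over classifying spaces for proper actions}, Algebr. Geom. Topol. 17 (2017), 131--156.

\bibitem{Deo} V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982).

\bibitem{DK} I. Dolgachev and S. Kond\=o, \emph{A supersingular K3 surface in characteristic 2 and the Leech lattice}, arXiv:math/0112283.

\bibitem{HK} N. Higson and G. Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001).

\bibitem{How} R. Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. 21 (1980).

\bibitem{Kar} M. Karoubi, \emph{Equivariant $K$-theory of real vector spaces and real projective spaces}, Topology Appl. 122 (2002).

\bibitem{Kas} G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).

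\bibitem{Kranz} J. Kranz, \emph{An identification of the Baum-Connes and Davis-L\"uck assembly maps}, M\"unster J. Math. 14 (2021).

\bibitem{LORS} J.-F. Lafont, I. Ortiz, A. Rahm and R. S\'anchez-Garc\'ia, \emph{Equivariant $K$-homology for hyperbolic reflection groups}, Quart. J. Math. 69 (2018), 1475--1505; arXiv:1707.05133.

\bibitem{LN} M. Land and T. Nikolaus, \emph{On the relation between $K$- and $L$-theory of $C^*$-algebras}, Math. Ann. 371 (2018).

\bibitem{Lu} W. L\"uck, \emph{Chern characters for proper equivariant homology theories and applications to $K$- and $L$-theory}, J. Reine Angew. Math. 543 (2002).

\bibitem{Lus} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem{NPW} G. Niblo, R. Plymen and N. Wright, \emph{Centralisers, complex reflection groups and actions in the Weyl group $E_6$}, arXiv:2205.08230.

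\bibitem{Park} E. Park, \emph{Equivariant $K$-theory and the Chern character for discrete groups}, arXiv:1010.6271.

\bibitem{SG} R. S\'anchez-Garc\'ia, \emph{Equivariant $K$-homology for some Coxeter groups}, arXiv:math/0604402.

\bibitem{SSG} K. Shiozaki, M. Sato and K. Gomi, \emph{Atiyah-Hirzebruch spectral sequence in band topology: general formalism and topological invariants for 230 space groups}, arXiv:1802.06694.

\bibitem{Sol} M. Solleveld, \emph{Topological $K$-theory of affine Hecke algebras}, arXiv:1610.06722.

\end{thebibliography}

\appendix

\section{The irreducible finite Coxeter groups}\label{app}

Here we prove Lemmas~\ref{lem:local} and~\ref{lem:elliptic}. The normalizers underlying the first were computed by Howlett \cite{How};
we give direct arguments, so that no tables are needed. Write $V=V_T$, $Q=Q_{T,w}$ and $d=\dim V^w$. The first three subsections prove
Lemma~\ref{lem:local}, and in them $(T,w)$ is mirror-free. We may assume $d>0$.

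\subsection{Type $A_n$}
If $w$ had two cycles of equal length, exchanging them would give a reflection in $Q$. So its $d+1$ cycles have distinct lengths. They
generate the centralizer, so $Q=1$. Also $n\ge\frac12(d+1)(d+2)-1\ge2d$. For $n\le4$ the possible cycle types are $(2,1)$, $(3,1)$, $(4,1)$
and $(3,2)$.

\subsection{Types $B_n$ and $D_n$}
The space $V^w$ has an orthogonal basis indexed by the positive cycles of $w$. Let $\varepsilon_i$ be the change of all signs on the support
of the $i$-th positive cycle. It commutes with $w$ and acts on $V^w$ as a reflection. This excludes type $B_n$.

In type $D_n$, the group $Q$ contains a reflection in each of three cases. If the $i$-th positive cycle has even length, use $\varepsilon_i$.
If $w$ has a negative cycle $\gamma$, use whichever of $\varepsilon_1$ and $\varepsilon_1\gamma$ lies in $D_n$. If two positive cycles have
equal length, exchange them by a product of commuting reflections of $D_n$. So $w$ consists of $d$ positive cycles of distinct odd lengths,
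and $Q$ is the group of even sign changes of $\R^d$. We have $n\ge\max(4,d^2)\ge2d$. The values $d=1$, $d=2$ and $d\ge3$ give cases (i), (ii)
and (iii). For $n=4$ the only possibility is the single class of cycle type $(3,1)$.

\subsection{The other types}
No root lies in $V^w$, since its reflection would commute with $w$. We show that $d\le2$, which gives (i) or (ii).

In types $E_6$, $E_7$ and $E_8$, embed the root system in $E_8$. The orthogonal complement of $V$ in $\R^8$ is spanned by roots, and hence so
is that of $V^w$. If $d\ge3$, the latter lies in a $5$-dimensional space spanned by roots. After applying an element of the Weyl group of
$E_8$, this space is spanned by five simple roots. No five simple roots of $E_8$ are pairwise orthogonal, so their Gram determinant $\delta$ is
less than $2^5$, by Hadamard's inequality. Their orthogonal complement in the unimodular lattice $E_8$ is an even lattice of rank $3$ and
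determinant $\delta$. The Hermite constant in rank $3$ is $2^{1/3}$, so this lattice has a non-zero vector of norm at most
$(2\delta)^{1/3}<4$. That vector is a root in $V^w$, a contradiction.

In types $F_4$, $H_3$ and $H_4$, every root is orthogonal to some root. So $w$ is neither trivial nor a reflection, and $d\le|T|-2$. In type
$I_2(m)$ we have $d\le1$. This proves $d\le2$ and $2d\le|T|$ in all cases.

It remains to complete Table~\ref{table}. The groups $F_4$, $H_3$, $H_4$, and $I_2(m)$ with $m$ even, contain $-1$, which excludes $d=1$. In
$F_4$ and $H_4$, each parabolic subgroup of rank $2$ lies in one of type $B_3$ or $H_3$, whose central involution acts on $V^w$ as a
reflection. This excludes $d=2$. For $m$ odd, the reflections of $I_2(m)$ form one class, and each generates its own centralizer. \qed

\subsection{Elliptic classes}
We prove Lemma~\ref{lem:elliptic}. Non-trivial diagram automorphisms exist only in types $A_n$, $D_n$, $E_6$, $F_4$ and $I_2(m)$. In types
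$A_n$ and $E_6$ they are inner. In type $I_2(m)$ the elliptic elements are rotations, and the automorphism inverts them, as does conjugation by
a reflection.

In type $D_n$ an elliptic element has only negative cycles. One of these cycles lies in its centralizer in $B_n$ but not in $D_n$, so its
class in $D_n$ is determined by the cycle lengths $\lambda_i$. These are determined by the characteristic polynomial
$\prod(t^{\lambda_i}+1)$, which diagram automorphisms preserve.

In type $F_4$ we show that $A_T$ is trivial. By Deodhar \cite{Deo}, an element of $N_T$ is a product of elementary moves. Each move is the
product of the longest elements of $\Gamma_{J\cup\{s\}}$ and $\Gamma_J$, where $J$ is the current image of $T$ and $J\cup\{s\}\in\cS$. No
connected spherical diagram properly contains $F_4$. So $s$ commutes with $J$, the move equals $s$, and it fixes $J$ pointwise. \qed

\end{document}
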